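\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand\bc{{\mathbb C}}\newcommand\bz{{\mathbb Z}}
\newcommand\bq{{\mathbb Q}}\newcommand\ff{{\mathbb F}}
\newcommand\bx{{\mathbf x}}\newcommand\by{{\mathbf y}}
\newcommand\ba{{\mathbf a}}\newcommand\bv{{\mathbf v}}
\newcommand\bM{{\mathbf M}}\newcommand\one{{\mathbf 1}}
\newcommand\bl{{\boldsymbol\lambda}}\newcommand\be{{\boldsymbol\varepsilon}}
\newcommand\cj{{\mathcal J}}\newcommand\cc{{\mathcal C}}
\newcommand\fa{{\mathfrak a}}\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator\ord{ord}\DeclareMathOperator\spec{Spec}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{msc}{Musta\c t\u a--Srinivas Conjecture}
\theoremstyle{definition}
\newtheorem{defini}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
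\newtheorem{paso}{Step}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\title{Quasi-ordinary singularities and their test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Test ideals, multiplier ideals, $F$-pure threshold,
quasi-ordinary singularities, Cartier operator}
\subjclass[2020]{13A35, 14F18, 14B05, 32S25}

\begin{document}

\begin{abstract}
We prove the conjecture of Musta\c t\u a and Srinivas on multiplier ideals and
test ideals for the germ of an irreducible quasi-ordinary hypersurface, in any
dimension and with any number of characteristic exponents. The two families of
ideals agree, for all exponents at once, modulo every large prime
$p\equiv1\pmod E$, where $E$ is an explicit integer. In particular the
$F$-pure threshold equals the log canonical threshold at these primes. For an
arbitrary quasi-ordinary polynomial we show that the equality follows from the
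invertibility of finitely many Hasse--Witt matrices, attached to polynomials in
one variable. This proves the conjecture for reducible germs with generic face
polynomials, and reduces the remaining case to the ordinarity of cyclic covers
of the line.
\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a polynomial with integer coefficients which vanishes at the origin.
Its singularity is measured by a decreasing family of ideals $\cj(h^c)$,
$c\ge0$, the multiplier ideals. The first value of $c$ at which $\cj(h^c)$
becomes non-trivial is the log canonical threshold. Modulo a prime $p$ there is
a second family, the test ideals $\tau(h_p^c)$, defined by means of the
Frobenius map. Its first jump is the $F$-pure threshold.

N.~Hara and K.~Yoshida \cite{hy} proved that, for fixed $c$, the ideal
$\cj(h^c)$ reduces to $\tau(h_p^c)$ when $p$ is large. How large $p$ must be
depends on $c$, and the two families may differ for infinitely many $p$. This
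already happens for the cusp $z^2-x^3$ when $p\equiv5\pmod 6$. M.~Musta\c t\u a
and V.~Srinivas \cite{ms} formulated the following conjecture. We state it for
germs; models are recalled in section~\ref{secideals}.

\begin{msc}
Let $h$ be a non-zero complex polynomial, with a model over a finitely generated
ring $A$. There is a dense set of closed points $s\in\spec A$ such that, at the
origin,
\begin{equation}\label{MS}
\tau(h_s^c)=\cj(h^c)_s\qquad\text{for all }c\ge0 .
\end{equation}
\end{msc}

It contains the conjecture of Musta\c t\u a, S.~Takagi and K.~Watanabe \cite{mtw}
that the two thresholds agree for infinitely many primes. For arbitrary ideals
on smooth varieties it is equivalent to the weak ordinarity conjecture, see
\cite{ms,mu}, which is open even for curves.

Let us recall some cases which are known. All the ideals have been compared for
monomial ideals \cite{hy} and for determinantal ideals \cite{hv}. For the
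thresholds there are results on binomial ideals by T.~Shibuta and Takagi
\cite{st}. D.~Hern\'andez treated binomials, diagonal hypersurfaces and
polynomials with algebraically independent coefficients \cite{he1,he2,he3}.
These hypersurfaces are non-degenerate with respect to their Newton polyhedra.

In this paper we deal with quasi-ordinary hypersurfaces, those admitting a
finite projection to $\bc^d$ whose discriminant has normal crossings. All plane
curves are of this type. In general the singularities are neither isolated nor
non-degenerate. In the irreducible case the log canonical threshold was computed
by N.~Budur, P.~Gonz\'alez P\'erez and M.~Gonz\'alez Villa \cite{bgg}. Our main
result is the following.

\begin{thm}\label{main}
Let $h\in\bc[x_1,\dots,x_d,z]$ be quasi-ordinary and analytically irreducible at
the origin. There are an integer $E$, depending only on the characteristic
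exponents, and a model of $h$, such that \eqref{MS} holds at every closed point
$s$ of residue characteristic $p\equiv1\pmod E$.

In particular the Musta\c t\u a--Srinivas conjecture is true for $h$. If $h$ has
integer coefficients, its $F$-pure threshold and its log canonical threshold at
the origin agree for all large primes $p\equiv 1\pmod E$.
\end{thm}

As far as we know, this is new even for plane branches with more than one
characteristic exponent.

The Newton process of a quasi-ordinary polynomial, irreducible or not, produces
finitely many polynomials in one variable, its \emph{face polynomials}. Call a
complex polynomial \emph{generic} if, after a translation of the variable, it
can be written as
\begin{equation}\label{shape}
w^{m_0}\prod_{j=1}^v(w^r-\beta_j)^{m_j},\qquad m_0\ge0,\quad r,v,m_j\ge1,\quad
\beta_j\neq0,
\end{equation}
with $\beta_2/\beta_1,\dots,\beta_v/\beta_1$ algebraically independent over
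$\bq$. The last condition is empty if $v=1$, which is always the case for
irreducible germs.

\begin{thm}\label{generic}
The Musta\c t\u a--Srinivas conjecture is true for every quasi-ordinary
polynomial, not necessarily reduced or irreducible, whose face polynomials are
generic.
\end{thm}

We do not settle the conjecture when the face polynomials have arbitrary moduli.
In that case we show that it follows from the ordinary reduction of finitely many
cyclic covers of the line, whatever the dimension $d$ is
(Corollary~\ref{curves}). Arithmetic information of this kind cannot be avoided,
see Remark~\ref{converse}.

All these results come from a statement in characteristic $p$,
Theorem~\ref{charp}, in which $p$ need not be large. We use no resolution of
singularities. Our tool is the Newton process, which was extended to
quasi-ordinary polynomials by I.~Luengo \cite{lu}. Pulling back a function
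together with a differential form under Newton maps is the method by which
E.~Artal Bartolo, Pi.~Cassou-Nogu\`es, Luengo and A.~Melle Hern\'andez \cite{aclm}
computed motivic zeta functions. We apply it to the Cartier operator.

The Newton maps define an explicit ideal $\fa_c$ which contains both the
multiplier ideal and the test ideal. We have to show that a twisted Cartier
operator maps $\fa_c$ onto itself. After a Kummer extension of the base, $\fa_c$
is the invariant part of a free module, with a basis indexed by the steps of the
Newton process. Modulo the maximal ideal of the base the operator is block
triangular. The diagonal blocks are Hasse--Witt matrices of the face polynomials,
so the dimension $d$ disappears from the problem.

\medskip
\noindent{\bf Conventions.} Bold letters denote $d$-tuples, and
$\one=(1,\dots,1)$. Tuples are ordered componentwise; $\bl<\bl'$ means
$\bl\le\bl'$ and $\bl\ne\bl'$. The field $k$ is algebraically closed, and
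$R=k[[\bx]][z]$.

\section{Multiplier ideals and test ideals}\label{secideals}

We collect some standard facts, for which we refer to \cite{la,bms,ms}.

\subsection{The two families}
For a non-zero complex polynomial $h$ and $c\ge0$, the ideal $\cj(h^c)$ consists
of the polynomials $g$ such that $|g|^2/|h|^{2c}$ is locally integrable. Only
finitely many ideals occur for $c\in[0,1)$, and $\cj(h^{c+1})=h\cj(h^c)$.

Let $k$ have characteristic $p$. The \emph{Cartier operator} $\cc$ on $R$, or on
a polynomial ring, is defined term by term by
\[
\cc(b\,\bx^{\bv}z^j)=b^{1/p}\,\bx^{(\bv+\one)/p-\one}\,z^{(j+1)/p-1},
\]
where a term with a non-integral exponent is read as zero. It is additive and
satisfies $\cc(g^pg')=g\,\cc(g')$. The \emph{test ideal} of $f\ne0$ is
\[
\tau(f^c)=\bigcup_{\nu\ge1}\cc^\nu\bigl(f^{\lceil cp^\nu\rceil}R\bigr).
\]
It commutes with localization, completion and extension of the perfect ground
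field. It does not change if $f$ is multiplied by a unit, and
$\tau(f^{c+1})=f\tau(f^c)$.

\subsection{Reduction modulo $p$}
A \emph{model} of $h$ is given by a finitely generated subring $A\subset\bc$
containing the coefficients of $h$ and of chosen generators of the ideals
$\cj(h^c)$, $0\le c<1$. For a closed point $s\in\spec A$ we get reductions $h_s$
and $\cj(h^c)_s$, which we regard over an algebraic closure of the residue field.
The validity of the conjecture does not depend on the model, so $A$ may be
enlarged freely.

\begin{thm}[\cite{hy}, see also \cite{ms}]\label{HY}
After inverting a non-zero element of $A$, one has
$\tau(h_s^c)\subset\cj(h^c)_s$ for all closed points $s$ and all $c\ge0$.
\end{thm}

\section{Quasi-ordinary polynomials}\label{secqo}

Fix an integer $n\geq1$ which is invertible in $k$. By a \emph{quasi-ordinary
polynomial} in $R$ we mean an element of $R$ of the form
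\begin{equation}\label{qo}
f=\bx^{\ba}\prod_{i\in I}(z-\zeta_i)^{m_i},\qquad I\ne\emptyset,\quad m_i\ge1,
\end{equation}
where the $\zeta_i\in k[[\bx^{1/n}]]$ vanish at the origin and
\[
\zeta_i-\zeta_j=\bx^{\bl_{ij}}\cdot(\text{unit})\qquad(i\ne j).
\]
The $\bl_{ij}>0$ are the \emph{characteristic exponents}. We put
$\bl_{ii}=\infty$.

A polynomial $h\in\bc[\bx,z]$ is \emph{quasi-ordinary at the origin} if $h=uf$,
with $f$ as in \eqref{qo} and $u\in R$, $u(0)\ne0$. By the Jung--Abhyankar
theorem \cite{ab,lu} this is the usual condition: up to a monomial and a unit,
$h$ is a Weierstrass polynomial in $z$ whose reduced part has as discriminant a
monomial times a unit.

\subsection{The tree of roots}
We use the tree of Kuo and Lu \cite{kl}. The difference
$(\zeta_i-\zeta_j)-(\zeta_i-\zeta_l)$ is a monomial times a unit if $j\neq l$.
So $\bl_{ij}$ and $\bl_{il}$ are comparable, and
$\bl_{jl}\ge\min(\bl_{ij},\bl_{il})$, with equality if $\bl_{ij}\ne\bl_{il}$.

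An \emph{inner vertex} is a subset of $I$ of the form
$B=\{j:\bl_{ij}\ge\bl_{il}\}$ with $i\ne l$. Its exponent $\bl_B=\bl_{il}$ is the
least exponent between two of its elements. Its \emph{children} are the classes
of the equivalence relation $\bl_{jj'}>\bl_B$ on $B$. There are at least two of
them. Each is either a singleton, called a \emph{leaf}, or an inner vertex $C$
with $\bl_C>\bl_B$.

We add a top vertex $o$, with underlying set $I$ and exponent $\bl_o=0$, whose
only child is the vertex $I$. The \emph{nodes} of the tree are $o$ and the inner
vertices. For any vertex $C$ we put $m_C=\sum_{i\in C}m_i$.

\subsection{Newton maps and face polynomials}
For every node $B$ choose $i(B)\in B$, and write $\zeta_B=\zeta_{i(B)}$.

\begin{defini}
The \emph{Newton map} $\pi_B$ is the substitution $z=\zeta_B+\bx^{\bl_B}w$.
\end{defini}

Up to a ramification of the variables $\bx$ and a translation of $w$, it is a
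composition of the Newton maps of \cite{aclm}. Another choice of $i(B)$ only
translates $w$ by an element of $k[[\bx^{1/n}]]$.

Put $\bl(B,j)=\min(\bl_B,\bl_{i(B)j})$. Then
\begin{equation}\label{linear}
(z-\zeta_j)\circ\pi_B=\bx^{\bl(B,j)}\,\ell_j,\qquad \ell_j\in k[[\bx^{1/n}]][w].
\end{equation}
At $\bx=0$ the polynomial $\ell_j$ is a non-zero constant if $j\notin B$. It is
$w-\alpha_C$ if $j$ lies in the child $C$ of $B$, and distinct children give
distinct constants $\alpha_C\in k$. If an inner vertex $C$ is a child of $B$,
then
\begin{equation}\label{step}
\bl(C,j)-\bl(B,j)=
\begin{cases}\bl_C-\bl_B&\text{if }j\in C,\\0&\text{otherwise.}\end{cases}
\end{equation}

From \eqref{linear} we get $f\circ\pi_B=\bx^{\bM_B}U_B$, where
$\bM_B=\ba+\sum_jm_j\bl(B,j)$. At $\bx=0$ the polynomial $U_B$ is a non-zero
constant times
\[
f_B(w)=\prod_{C\text{ child of }B}(w-\alpha_C)^{m_C}.
\]
The $f_B$, for $B$ an inner vertex, are the \emph{face polynomials} of $f$.

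\begin{lema}\label{irr}
If $f$ is irreducible, every face polynomial is a translate of $(w^r-\beta)^m$,
for some $r\mid n$, $\beta\ne0$ and $m\ge1$.
\end{lema}

\begin{proof}
The group $\mu_n^d$ permutes the roots transitively and preserves the exponents.
An element $\sigma$ which takes one member of $B$ to another preserves $B$. So
the stabilizer of $B$ is transitive on its children, and these have the same
multiplicity.

Write $\sigma(\bx^{\bl_B})=\chi(\sigma)\bx^{\bl_B}$, with $\chi(\sigma)\in\mu_n$.
Applying $\sigma$ to $(\zeta_j-\zeta_B)/\bx^{\bl_B}$ shows that $\sigma$ acts on
the $\alpha_C$ by an affine map with linear part $\chi(\sigma)$. A finite group
of affine maps whose order is invertible in $k$ has a fixed point. Translating it
to $0$ gives the result.
\end{proof}

\subsection{The ideals $\fa_c$}

\begin{defini}\label{defa}
For $c\ge0$, let $\fa_c(f)\subset R$ be the ideal of those $g$ such that
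\begin{enumerate}[\rm(1)]
\item for every node $B$, each monomial $\bx^{\bv}$ occurring in
$\bx^{\one+\bl_B}(g\circ\pi_B)$ satisfies $v_l>cM_{B,l}$ for $l=1,\dots,d$;
\item $1+\ord_{z=\zeta_i}g>cm_i$ for every $i\in I$.
\end{enumerate}
\end{defini}

Let $N$ be the least common multiple of the $m_i$ and of the non-zero integers
among the $nM_{B,l}$. We put
\[
E=nN .
\]
For irreducible $f$ we may take for $n$ the least common denominator of the
characteristic exponents. The tree, and hence $E$, then depends only on these
exponents.

\begin{obs}\label{grid}
Let $t$ be the least element of $\frac1N\bz$ with $t>c$. Then conditions (1) and
(2) are equivalent to
\[
\bv\ge t\bM_B\qquad\text{and}\qquad 1+\ord_{z=\zeta_i}g\ge tm_i .
\]
Indeed $v_l/M_{B,l}\in\frac1N\bz$ if $M_{B,l}\ne0$, and likewise for (2). If
$M_{B,l}=0$, both inequalities on $v_l$ hold automatically.
\end{obs}

\begin{lema}\label{zero}
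Let $h=uf$ be a complex polynomial, quasi-ordinary at the origin. Then
$\cj(h^c)\subset\fa_c(f)$.
\end{lema}

\begin{proof}
The $\zeta_i$ are algebraic, hence convergent, series in $y_l=x_l^{1/n}$. So
$\pi_B$ is a holomorphic map in the coordinates $(\by,w)$, defined for small
$\by$. It is at most $n^d$ to one outside $y_1\cdots y_d=0$, and its Jacobian is
a constant times $\bx^{\one+\bl_B}/\by^{\one}$. If $g\in\cj(h^c)$, it follows that
\[
|\bx^{\one+\bl_B}(g\circ\pi_B)|^2\,|h\circ\pi_B|^{-2c}\,|\by^\one|^{-2}
\]
is locally integrable. At a general point of $y_l=0$ this gives (1).
Integrability at a general point of $z=\zeta_i$ gives (2).
\end{proof}

\section{Hasse--Witt matrices of face polynomials}\label{sechw}

In this section $k$ has characteristic $p\equiv1\pmod N$, and
$t\in\frac1N\bz$ is positive.

\subsection{The matrices}
Let $F=\prod_j(w-\alpha_j)^{m_j}$, with distinct $\alpha_j$ and $m_j\ge1$. Put
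\[
\delta_j=\lceil tm_j\rceil-1,\qquad \theta_j=tm_j-\delta_j\in(0,1],\qquad
\gamma=\Bigl\lceil\sum_j\theta_j\Bigr\rceil-1 ,
\]
and let $W=\prod_j(w-\alpha_j)^{\theta_j(p-1)}=\sum_iW_iw^i$. Since
$\deg W\le(\gamma+1)(p-1)$, the operator
\begin{equation}\label{hw}
Q\longmapsto\cc(WQ)
\end{equation}
preserves the polynomials of degree $<\gamma$. It is bijective on them if and
only if the matrix
\[
H(F,t)=(W_{pi-j})_{1\le i,j\le\gamma}
\]
is invertible; the empty matrix counts as invertible. This property is invariant
under translations of $w$, because these commute with $\cc$. It depends only on
$t$ modulo $\bz$.

\begin{defini}
A quasi-ordinary polynomial $f$ has \emph{ordinary faces} if $H(f_B,t)$ is
invertible for all inner vertices $B$ and all $t\in\{1/N,\dots,N/N\}$.
\end{defini}

\begin{lema}\label{cover}
Let $Y$ be the smooth projective curve, possibly disconnected, defined by
$u^N=F(w)$. Then $Y$ is ordinary if and only if $H(F,t)$ is invertible for all
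$t\in\{1/N,\dots,N/N\}$.
\end{lema}

\begin{proof}
Let $V_t$ be the space of forms $Q\prod_j(w-\alpha_j)^{\delta_j}u^{-Nt}\,dw$ with
$\deg Q<\gamma$. They are regular over $w=\infty$ and have at most simple poles
over the $\alpha_j$. Comparing orders at the same points shows that $V_t$ contains
all regular forms in the corresponding eigenspace of $\mu_N$. Since
$u^{-Nt}=u^{-Ntp}F^{t(p-1)}$ and
\begin{equation}\label{expo}
tm_j(p-1)+\delta_j=p\delta_j+\theta_j(p-1),
\end{equation}
the Cartier operator of $Y$ acts on $V_t$ by \eqref{hw}.

The Cartier operator takes $p$-th roots of residues. So an element of $V_t$ in its
kernel is regular. Hence the operator is injective on all the $V_t$ if and only if
it is injective on regular forms, that is, if and only if $Y$ is ordinary.
\end{proof}

\subsection{Non-vanishing of the determinant}
For $v=1$ the next result reflects the ordinarity of Fermat curves \cite{yu}. For
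$r=1$ it is close to Bouw's theorem on generic cyclic covers \cite{bo}. We give a
direct proof.

\begin{prop}\label{det}
Let $F$ be as in \eqref{shape}, with indeterminates $\beta_j$, and let
$p\equiv1\pmod{rN}$. Then $\det H(F,t)$ is a non-zero homogeneous element of
$\ff_p[\beta_1,\dots,\beta_v]$. In particular, if $v=1$ it does not vanish for any
$\beta_1\ne0$.
\end{prop}

\begin{proof}
Let $\theta_j$ be attached to $m_j$ as above, with $\theta_0=0$ if $m_0=0$. For
$j\ge1$ put $b_j=\theta_j(p-1)\le p-1$, and let $b=\sum_{j\ge1}b_j$. Write
\[
\prod_{j=1}^v(Z-\beta_j)^{b_j}=\sum_qK_qZ^q,\qquad
q_i=\frac{(i-\theta_0)(p-1)}r .
\]
For $1\le i\le\gamma$ the number $q_i$ is an integer with $0\le q_i<b$. The entry
$(i,j)$ of $H(F,t)$ is $K_{q_i+(i-j)/r}$ if $i\equiv j\pmod r$, and it is zero
otherwise. So the determinant is homogeneous of degree $\sum_i(b-q_i)$.

Substitute $\beta_j=X^j$. Consider the increasing list in which each
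$j=1,\dots,v$ appears $b_j$ times. For $0\le q\le b$, let $\omega(q)$ be the sum
of its first $b-q$ terms. Then $\ord_XK_q=\omega(q)$. Indeed, exactly one monomial
in the $\beta_j$ has this minimal order. Its coefficient is $\pm\binom{b_j}{l}$
for some $j$ and $0\le l\le b_j<p$, so it is non-zero.

The function $\omega$ is convex. Put $\eta_i=\omega(q_i+1)-\omega(q_i)$. We have
$q_{i+r}=q_i+p-1$, and no value appears more than $p-1$ times in the list.
Therefore $\eta_{i+r}>\eta_i$ whenever $i+r\le\gamma$.

Let $\sigma$ be a permutation preserving the classes modulo $r$. By convexity, its
term in the determinant has order at least
\[
\sum_i\omega(q_i)+\frac1r\sum_i\eta_i\,(i-\sigma(i)).
\]
By the rearrangement inequality, applied in each class, the second sum is positive
unless $\sigma$ is the identity. The diagonal term has order exactly
$\sum_i\omega(q_i)$, so it is not cancelled.
\end{proof}

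\section{The Cartier operator under the Newton maps}\label{seccartier}

\begin{thm}\label{charp}
Let $f\in R$ be a quasi-ordinary polynomial over a field of characteristic
$p\equiv1\pmod E$. If $f$ has ordinary faces, then $\tau(f^c)=\fa_c(f)$ at the
origin, for all $c\ge0$.
\end{thm}

The proof occupies this section. Fix $c$, and let $t$ be as in Remark~\ref{grid}.
Put
\[
y_l=x_l^{1/E},\qquad S=k[[\by]],\qquad T=S[1/\by^\one],
\]
and let $\fm$ be the maximal ideal of $S$. All the exponents of $\bx$ used below
lie in $\frac1E\bz^d$.

\begin{paso}\label{s1} Change of variables.\end{paso}

Define $\kappa$ on $T$ by $\kappa(b\,\by^\bv)=b^{1/p}\by^{\bv/p}$, where again
terms with non-integral exponents are zero. Extend it to $T[z]$ by
\[
\kappa\Bigl(\sum_jG_jz^j\Bigr)=\sum_i\kappa(G_{pi+p-1})\,z^i,
\]
and in the same way to $T[w]$. This is the Cartier operator on the forms
$G\,dz\wedge d\by/\by^\one$. Since $p\nmid E$,
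\begin{equation}\label{kC}
\kappa(\bx^\one g)=\bx^\one\cc(g)\qquad(g\in R).
\end{equation}
For a substitution $\pi\colon z=\zeta+\xi w$ with $\zeta\in T$ and $\xi\in T^*$,
one has
\begin{equation}\label{change}
\kappa\bigl(\xi\,(G\circ\pi)\bigr)=\xi\,(\kappa(G)\circ\pi).
\end{equation}
To see this, note that $\sum_iG_{pi+p-1}z^{pi}=-\partial_z^{p-1}G$. Hence
\[
-\partial_w^{p-1}\bigl(\xi(G\circ\pi)\bigr)=\xi^p\sum_iG_{pi+p-1}(\zeta^p+\xi^pw^p)^i,
\]
and \eqref{change} follows by applying $\kappa$ to the coefficients.

This already gives one inclusion. For $g\in R$, the exponents $\bv$ occurring in
$\bx^{\one+\bl_B}\bigl((f^{\lceil cp^\nu\rceil}g)\circ\pi_B\bigr)$ satisfy
$v_l>cp^\nu M_{B,l}$, and $\kappa^\nu$ divides exponents by $p^\nu$. By \eqref{kC}
and \eqref{change}, the element $\cc^\nu(f^{\lceil cp^\nu\rceil}g)$ satisfies
condition (1) of Definition~\ref{defa}. The substitution $z=\zeta_i+w$ gives
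\begin{equation}\label{hor}
1+\ord_{z=\zeta_i}\kappa(G)\ge\bigl(1+\ord_{z=\zeta_i}G\bigr)/p,
\end{equation}
which yields condition (2). Thus $\tau(f^c)\subset\fa_c(f)$.

\begin{paso}\label{s2} A module of logarithmic forms.\end{paso}

For $G\in T[z]$ and a node $B$, put
\[
\rho_B(G)=\bx^{\bl_B-t\bM_B}\,(G\circ\pi_B).
\]
For any vertex $C$ put $\delta_C=\lceil tm_C\rceil-1$, and write $\delta_i$ for a
leaf $\{i\}$. Let $\Lambda\subset T[z]$ be the $S[z]$-module of those $G$ such that
$\rho_B(G)\in S[w]$ for all nodes $B$ and $\ord_{z=\zeta_i}G\ge\delta_i$ for all
$i$. The condition at $o$ gives $\Lambda\subset\bx^{t\ba}S[z]$. Put
\[
\Lambda^+=\Lambda\cap\by^\one S[z].
\]

The group $\Gamma=\mu_E^d$ acts on $S$. It fixes $f$, so it permutes the vertices
and preserves their numerical data. Hence it acts on $\Lambda^+$. The invariants of
$\by^\one S[z]$ are $\bx^\one R$, so Remark~\ref{grid} gives
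\begin{equation}\label{inv}
(\Lambda^+)^\Gamma=\bx^\one\,\fa_c(f).
\end{equation}

Define $\varphi(G)=\kappa(f^{t(p-1)}G)$. This operator commutes with $\Gamma$. By
\eqref{change},
\begin{equation}\label{comp}
\rho_B(\varphi(G))=\kappa\bigl(U_B^{t(p-1)}\rho_B(G)\bigr).
\end{equation}
Together with \eqref{hor}, this shows that $\varphi$ preserves $\Lambda$. It
preserves $\Lambda^+$ as well, because $\kappa$ preserves divisibility by $y_l$.

\begin{paso}\label{s3} A basis of $\Lambda$.\end{paso}

For an inner vertex $B$, put $\gamma_B=\delta_B-\sum_C\delta_C$, where $C$ runs over
the children of $B$. This is the size of the matrix $H(f_B,t)$; in particular
$\gamma_B\ge0$. Put $\gamma_o=\infty$. For the leaves and the inner vertices,
define recursively
\[
P_{\{i\}}=(z-\zeta_i)^{\delta_i},\qquad
P_B=(z-\zeta_B)^{\gamma_B}\prod_{C\text{ child of }B}P_C .
\]
The polynomial $P_B$ has $\delta_B$ roots, counted with multiplicity, all of them
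in $B$. At least $\delta_C$ of them lie in any given vertex $C$ below $B$.

For a node $B$ and $0\le j<\gamma_B$, put
\[
P_{B,j}=(z-\zeta_B)^j\prod_CP_C .
\]
Here $C$ runs over the vertices which are not on the path from $o$ to $B$ but whose
parent is on it.

Fix $(B,j)$, and write $P_{B,j}=\prod_i(z-\zeta_i)^{k_i}$ and
$k_C=\sum_{i\in C}k_i$. If $C$ is not on the path, then $k_C\ge\delta_C$. If
$C\ne o$ is on the path, then $k_C\le\delta_C-1$. This holds for $C=B$ since
$j<\gamma_B$, and it propagates upwards since all $\gamma_C\ge0$. Therefore
\begin{equation}\label{sign}
1+k_C-tm_C\ \ \begin{cases}<0&\text{if $C\ne o$ is on the path,}\\
\ge0&\text{if $C$ is not on the path.}\end{cases}
\end{equation}

By \eqref{linear}, for any node $D$ the element $\rho_D(\bx^{t\ba}P_{B,j})$ is
$\bx^{\be_D}$ times a polynomial in $S[w]$ which is non-zero modulo $\fm$, where
\[
\be_D=\bl_D+\sum_i(k_i-tm_i)\bl(D,i).
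\]
We have $\be_o=0$. If the inner vertex $C$ is a child of $D$, then \eqref{step}
gives
\[
\be_C-\be_D=(1+k_C-tm_C)(\bl_C-\bl_D).
\]
The scalar factor is the same for all $d$ coordinates. So by \eqref{sign} all the
coordinates of $\be$ attain their minimum at one node, namely $B$. Put
\[
G_{B,j}=\bx^{t\ba-\be_B}P_{B,j},
\]
and let $\bar\rho_D$ denote $\rho_D$ modulo $\fm$. We have shown that
$G_{B,j}\in\Lambda$, and moreover:
\begin{enumerate}[(a)]
\item $\bar\rho_D(G_{B,j})=0$, unless $D=B$ or $D$ is below $B$;
\item $\bar\rho_B(G_{B,j})$ is a non-zero constant times
$w^j\prod_C(w-\alpha_C)^{\delta_C}$, where $C$ runs over the children of $B$;
\item $y_l$ divides $G_{B,j}$ whenever $\lambda_{B,l}>0$.
\end{enumerate}

\begin{lema}\label{basis}
Let $\Sigma$ be a set of nodes. The vectors $(\bar\rho_D(G_{B,j}))_{D\in\Sigma}$,
with $B\in\Sigma$ and $0\le j<\gamma_B$, are linearly independent over $k$. The
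$G_{B,j}$, taken over all nodes, form an $S$-basis of $\Lambda$.
\end{lema}

\begin{proof}
In a non-trivial relation, choose a node $B$ which occurs and is as close to $o$ as
possible. By (a) and (b), the component $D=B$ of the relation is non-zero. This
proves the first claim.

Let $q\ge\delta_I$, and let $\Lambda_q\subset\Lambda$ consist of the elements of
degree at most $q$. Because of the conditions at the leaves, $\Lambda_q$ has rank
at most $q+1-\sum_i\delta_i$. We have $\deg G_{o,j}=\delta_I+j$, and
$\deg G_{B,j}<\delta_I$ for $B\ne o$. Since
$\sum_{B\ne o}\gamma_B=\delta_I-\sum_i\delta_i$, exactly $q+1-\sum_i\delta_i$ of
the $G_{B,j}$ lie in $\Lambda_q$.

The maps $\rho_D$ embed $\Lambda_q$ in a free $S$-module of finite rank. By the
first claim, the $G_{B,j}\in\Lambda_q$ are part of a basis of this free module. So
the quotient of $\Lambda_q$ by their span is torsion free. It has rank zero, hence
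it vanishes.
\end{proof}

\begin{paso}\label{s4} A basis of $\Lambda^+$.\end{paso}

For a node $B$ put $L(B)=\{l: a_l=\lambda_{B,l}=0\}$. For
$L\subset\{1,\dots,d\}$ write $\by^L=\prod_{l\in L}y_l$. Note that
$L(D)\subset L(B)$ if $D$ is below $B$.

\begin{lema}\label{basisplus}
The elements $\by^{L(B)}G_{B,j}$ form an $S$-basis of $\Lambda^+$.
\end{lema}

\begin{proof}
If $a_l>0$, every element of $\Lambda$ is divisible by $y_l$. Let $a_l=0$, and let
$\Sigma$ be the set of nodes with $\lambda_{B,l}=0$. We must show that $y_l$ divides
$G=\sum b_{B,j}G_{B,j}$ if and only if it divides $b_{B,j}$ for all $B\in\Sigma$.
By (c), we may discard the terms with $B\notin\Sigma$. One implication is then
clear.

Conversely, assume that $y_l$ divides $G$. For $D\in\Sigma$ we have
$\lambda_{D,l}=M_{D,l}=0$, so $y_l$ divides $\rho_D(G)$. By Lemma~\ref{basis}, the
finitely many vectors $(\rho_D(G_{B,j}))_{D\in\Sigma}$ involved are part of a basis
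of a free $S$-module. Hence $y_l$ divides all the coefficients.
\end{proof}

\begin{paso}\label{s5} The operator modulo $\fm$.\end{paso}

By Lemma~\ref{basis}, the maps $\bar\rho_D$ embed $\bar\Lambda=\Lambda/\fm\Lambda$
in $\bigoplus_Dk[w]$. The operator $\kappa$ preserves $\fm S[w]$ and induces $\cc$
on $k[w]$. So by \eqref{comp}, $\varphi$ induces an operator $\bar\varphi$ on
$\bar\Lambda$ which acts componentwise. On the component $D$ it is
$\cc(f_D^{t(p-1)}\,\cdot\,)$, up to a non-zero constant.

Let $\bar\Lambda_B$ be spanned by the classes of the $G_{D,j}$ with $D=B$ or $D$
below $B$. By (a) and Lemma~\ref{basis}, it consists exactly of the elements whose
components vanish at all the other nodes. Hence $\bar\varphi$ preserves it.

\begin{lema}\label{closed}
For every node $B$, the operator $\bar\varphi$ is surjective on $\bar\Lambda_B$.
\end{lema}

\begin{proof}
We argue by induction, starting from the bottom of the tree. It is enough to treat
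the quotient of $\bar\Lambda_B$ by the sum of the $\bar\Lambda_D$ with $D$ below
$B$. By (a) and (b), the map $\bar\rho_B$ identifies this quotient with the space of
polynomials $Q\prod_C(w-\alpha_C)^{\delta_C}$ with $\deg Q<\gamma_B$. By
\eqref{expo}, the induced operator on $Q$ is \eqref{hw} for $F=f_B$, up to a
non-zero constant.

If $B$ is an inner vertex, this operator is bijective because $f$ has ordinary
faces. If $B=o$, it is $Q\mapsto\cc(w^{\theta(p-1)}Q)$ on the whole of $k[w]$, with
$0<\theta\le1$, and this is surjective.
\end{proof}

\begin{paso}\label{s6} Lifting to $\Lambda^+$.\end{paso}

Since $g\,\varphi(G)=\varphi(g^pG)$, the image $\varphi(\Lambda^+)$ is an
$S[z]$-submodule of $\Lambda^+$. We claim that
\begin{equation}\label{nak}
\Lambda^+=\varphi(\Lambda^+)+\fm\Lambda^+ .
\end{equation}
We show that $\by^{L}G_{B,j}$, where $L=L(B)$, belongs to the right-hand side, by
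descending induction on the cardinality of $L$.

By Lemma~\ref{closed} there is a $k$-linear combination $G'$ of the $G_{D,i}$, with
$D=B$ or $D$ below $B$, such that $G_{B,j}-\varphi(G')\in\fm\Lambda$. For these
nodes $L(D)\subset L$, so $(\by^L)^pG'\in\Lambda^+$. Therefore
\[
\by^LG_{B,j}-\varphi\bigl((\by^L)^pG'\bigr)\in\Lambda^+\cap\by^L\fm\Lambda .
\]
Write this difference as $\sum b_{D,i}G_{D,i}$, over all nodes $D$. Each $b_{D,i}$
lies in $\by^L\fm$, and it is divisible by $\by^{L(D)}$ by Lemma~\ref{basisplus}. If
$L(D)$ strictly contains $L$, the induction hypothesis applies to this term.
Otherwise $L(D)=L$ or $L\not\subset L(D)$. In both cases
$b_{D,i}\in\fm\,\by^{L(D)}$, and the term lies in $\fm\Lambda^+$. This proves
\eqref{nak}.

\begin{paso} End of the proof of Theorem~\ref{charp}.\end{paso}

The module $\Lambda^+$ is an ideal of $S[z]$, so it is finitely generated. By
\eqref{nak} and Nakayama's lemma, there is $b\in1+\fm S[z]$ with
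$b\Lambda^+\subset\varphi(\Lambda^+)$. Replacing $b$ by the product of its
conjugates under $\Gamma$, we may assume that $b\in R$. It is a unit at the origin.

The order of $\Gamma$ is prime to $p$, so we can average over $\Gamma$. By
\eqref{inv} and \eqref{kC} we obtain
$b\,\fa_c(f)\subset\cc\bigl(f^{t(p-1)}\fa_c(f)\bigr)$. Localizing at the origin and
iterating, we get
\[
\fa_c(f)\subset\cc^\nu\bigl(f^{t(p^\nu-1)}\fa_c(f)\bigr)\qquad\text{for all }\nu\ge1 .
\]
Since $t>c$, we have $t(p^\nu-1)\ge\lceil cp^\nu\rceil$ for large $\nu$. Hence
$\fa_c(f)\subset\tau(f^c)$ at the origin. The opposite inclusion was proved in
Step~\ref{s1}. \qed

\section{The conjecture for quasi-ordinary polynomials}

\subsection{Choice of a model}
Let $h=uf$ be a complex polynomial, quasi-ordinary at the origin. The $\zeta_i$ are
algebraic series in $\bx^{1/n}$. By Eisenstein's theorem, all their coefficients lie
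in a finitely generated ring. We take a model $A$ containing this ring. Dividing
$h/\bx^\ba$ by the monic polynomial $f/\bx^\ba$ shows that $u\in A[[\bx]][z]$.

We invert in $A$ the integer $E$, the number $u(0)$ and the leading coefficients of
the differences $\zeta_i-\zeta_j$. We also assume that Theorem~\ref{HY} holds over
$A$. Then for every closed point $s$ we have $h_s=u_sf_s$, where $u_s(0)\neq0$ and
$f_s$ is quasi-ordinary, with the same tree and the same exponents as $f$. Its face
polynomials are the reductions of those of $f$.

\begin{prop}\label{crit}
Let $s$ be a closed point of residue characteristic $p\equiv1\pmod E$. If $f_s$ has
ordinary faces, then \eqref{MS} holds at $s$.
\end{prop}

\begin{proof}
We may assume $c<1$. By Lemma~\ref{zero}, the chosen generators of $\cj(h^c)$
satisfy the conditions of Definition~\ref{defa}. These conditions say that certain
elements of $A$ vanish, so they persist modulo $s$. Theorems~\ref{HY}
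and~\ref{charp} now give, at the origin,
\[
\tau(h_s^c)\subset\cj(h^c)_s\subset\fa_c(f_s)=\tau(f_s^c)=\tau(h_s^c).\qedhere
\]
\end{proof}

\subsection{Irreducible germs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{irr}, each face polynomial is a translate of $(w^r-\beta)^m$ with
$r\mid n$. Enlarge $A$ so that the translations are defined over $A$ and the $\beta$
are units. If $p\equiv1\pmod E$, then $p\equiv1\pmod{rN}$. So $f_s$ has ordinary
faces by Proposition~\ref{det}, and Proposition~\ref{crit} applies.

A non-empty open subset of $\spec A$ has closed points over every large prime. By
Dirichlet's theorem the points just considered are therefore dense. The same fact
gives the last assertion, since the two thresholds are the first jumps of the two
families.
\end{proof}

\begin{ejem}
The polynomial
\[
h=(z^2-x_1^3x_2)^2-4x_1^5x_2^2z-x_1^7x_2^3
\]
has the root $x_1^{3/2}x_2^{1/2}+x_1^{7/4}x_2^{3/4}$. There is one inner vertex with
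$\bl=(\frac32,\frac12)$ and $\bM=(6,2)$. There are two more with
$\bl=(\frac74,\frac34)$ and $\bM=(\frac{13}2,\frac52)$. Thus $n=4$, $N=1560$ and
$E=6240$. For every prime $p\equiv1\pmod E$, all the test ideals of $h_p$ at the
origin are given by Definition~\ref{defa}. Taking $g=1$, we find that the $F$-pure
threshold is
\[
\min\Bigl\{\frac5{12},\frac34,\frac{11}{26},\frac7{10},1\Bigr\}=\frac5{12}.
\]
\end{ejem}

\subsection{Reducible germs}

\begin{proof}[Proof of Theorem~\ref{generic}]
Replace $n$ by a multiple, so that it is divisible by the integer $r$ of each face
polynomial. Enlarge $A$ so that the expressions \eqref{shape} are defined over $A$,
with all $\beta_j$ invertible.

For each inner vertex $B$, the ratios $\beta_j/\beta_1$ generate a polynomial ring
$A_B\subset A$ over $\bz$. By generic flatness, after a localization $A$ is flat over
every $A_B$. Let $A'$ be obtained from $A$ by inverting any non-zero element, and let
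$p\equiv1\pmod E$ be large enough that $A'/pA'\ne0$.

By Proposition~\ref{det}, each $\det H(f_B,t)$ is a power of $\beta_1$ times a
non-zero element of $A_B/pA_B$. By flatness it is a non-zero-divisor in $A'/pA'$. The
product of these finitely many determinants is then not nilpotent. So it does not
vanish at some closed point $s$ of $\spec A'/pA'$, and Proposition~\ref{crit} applies
to $s$. Since $A'$ was arbitrary, such points are dense.
\end{proof}

For arbitrary face polynomials, Lemma~\ref{cover} and Proposition~\ref{crit} give the
following.

\begin{cor}\label{curves}
Let $h$ be quasi-ordinary at the origin. Then \eqref{MS} holds at every closed point
$s$ of residue characteristic $p\equiv1\pmod E$ at which the finitely many curves
$u^N=f_B(w)$ have ordinary reduction.
\end{cor}

\begin{obs}\label{converse}
Some ordinarity hypothesis is necessary, already for $d=1$. Take
$f=\prod_i(z-\alpha_ix)^{m_i}$ of degree $m$, with at least two distinct factors, in
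characteristic $p\equiv1\pmod N$. Suppose that $\tau(f^c)=\fa_c(f)$ at the origin for
all $c$, and let $t\in\{1/m,\dots,m/m\}$.

By \cite[Lemma~2.1]{bms2}, the test ideal with exponent $t(1-p^{-\nu})$ is
$\cc^\nu(f^{t(p^\nu-1)}R)$. It follows that $\cc(f^{t(p-1)}\,\cdot\,)$ maps $\fa_c(f)$
onto itself for $c$ slightly smaller than $t$. An element of degree $tm-2$ can only
come from the same degree, and in that degree the operator is \eqref{hw} for
$F=f(1,w)$. So all the matrices $H(F,t)$ are invertible. By Lemma~\ref{cover}, with $m$
in place of $N$, the curve $u^m=f(1,w)$ is ordinary.
\end{obs}

\end{document}
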